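\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Allow}{Allow}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof that ideals of jets of functions vanishing on a set are closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I^m(E)$ be the ideal of $m$-jets at the origin of the $C^m$ functions on $\R^n$ that vanish on a set $E\ni\vec 0$. Fefferman and Shaviv proved that $I^m(E)$ is \textit{closed}, that is, it contains every jet that it implies. We give a short proof of their theorem, in which an implied jet is handled by one inequality on one annulus. The proof does not use the uniformity required in the definition of an implied jet, and so it gives a strictly stronger result. As an application we show that the ideal generated by $x^3$ and $x(y^2-xz)$ in the ring of $3$-jets on $\R^3$ is closed but is not of the form $I^3(E)$. This answers a question of Fefferman and Shaviv.
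\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $m,n\geq1$. For $f\in C^m(\R^n)$ let $J^m(f)$ be the Taylor polynomial of order $m$ of $f$ at the origin, and let $\mathcal{P}_0^m(\R^n)$ be the ring of those Taylor polynomials that have no constant term. Every set $E\subset\R^n$ with $\vec 0\in E$ determines an ideal of this ring,
$$I^m(E):=\{J^m(f): f\in C^m(\R^n),\ f|_E=0\}.$$
In order to describe the ideals so obtained, Fefferman and Shaviv \cite{FS1} defined what it means for an ideal $I$ to \textit{imply} a jet $p$. Roughly, on every small annulus about the origin, and near the directions that $I$ allows, one must be able to write
$$p=F+S_1Q_1+\dots+S_LQ_L,\qquad Q_1,\dots,Q_L\in I.$$
In suitably scaled $C^m$ norms, the error $F$ must be smaller than any prescribed $\epsilon$, while the multipliers $S_l$ stay bounded by a constant $A$ independent of $\epsilon$. An ideal that contains all the jets it implies is called \textit{closed}.

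\subsection*{The results in brief}
The main theorem of \cite{FS1} (Theorem 2.18 there) states that $I^m(E)$ is closed for all $m$, $n$ and $E$. We prove it using only Taylor's theorem, the Leibniz rule and the compactness of the sphere; see Theorem \ref{thm_main}. With no extra work, the proof allows $A$ to depend on $\epsilon$.

This makes the theorem strictly stronger. In Section \ref{sec_example} we use it to exhibit a closed ideal in $\mathcal{P}_0^3(\R^3)$ that is not of the form $I^3(E)$, so the answer to \cite[Question 2.19]{FS1} is negative. By \cite[Theorem 1.1]{FS2}, every closed ideal is of the form $I^m(E)$ when $m+n\leq5$. Our example therefore has the least possible value of $m+n$.

\subsection*{Intuition on the proof}
The only earlier proof that we know is the one in \cite{FS1}. It takes a sequence $\epsilon_k\to0$, chooses cone openings and radii for each $k$, and assigns an index $k$ to each dyadic scale. It then patches the local decompositions into a global one, with $L+1$ functions $F,S_1,\dots,S_L$ on $\R^n\setminus\{\vec 0\}$. The multipliers may be singular at the origin, so their derivatives have to be estimated, and the resulting expressions have to be extended across the origin. At the last step each $Q_l$ is replaced by a function $h_l$ with zero jet that agrees with it on $E$.

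We make this replacement first, on a single annulus of radius $\rho$ and with $\epsilon$ fixed. There $p$ agrees on $E$ with $F+\sum S_lh_l$, whose scaled norm is at most $\epsilon+A\cdot o(1)$ as $\rho\to0$. Now the infimum $d_\rho(p)$ of the scaled norms of \textit{all} functions that agree with $p$ on that part of $E$ does not depend on $\epsilon$. Hence $d_\rho(p)\to0$, and the decompositions can be forgotten. What remains is to sum one series, which converges in $C^m(\R^n)$.

Thus we need no matching of tolerances to scales, no global multipliers, and no extension across a singularity. Nor do we need a separate argument when there are no allowed directions. The uniformity of $A$ serves in \cite{FS1} to control the global multipliers, which explains why we can drop it.

\subsection*{The relation to earlier work}
We keep three ideas from \cite{FS1}: the replacement of $Q_l$ by $h_l$, the use of dyadic cutoff functions, and the fact that $E$ approaches the origin only along allowed directions (Lemma \ref{lem_directions} below, which is \cite[Lemma 2.9]{FS1}). Patching with cutoff functions adapted to the scale goes back to Whitney \cite{W}, and $d_\rho$ is a scaled form of the trace norm that is standard in extension problems; see, e.g., \cite{FI}. The generators of the ideal in Section \ref{sec_example} are those of \cite[Example 1.5]{FS1} multiplied by $x$, and we borrow an identity and a cutoff from that example. None of our proofs relies on a result from these works.

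\section{Closed ideals and the proof of the theorem}\label{sec_proof}

\subsection{Notation}
We write $C^m(U)$ for the real valued functions on an open set $U$ that have continuous derivatives up to order $m$, and we set
$$\Ann_K(\rho):=\{\vec x\in\R^n:\rho/K<\abs{\vec x}<K\rho\}.$$
The distance to the empty set is $+\infty$. For a function $u$ that is $C^m$ on $\Ann_2(\rho)$, put
$$\norm{u}_\rho:=\max_{\abs{\alpha}\leq m}\ \sup_{\Ann_2(\rho)}\rho^{\abs{\alpha}}\abs{\partial^\alpha u}.$$
The Leibniz rule gives
\begin{equation}\label{eq_leibniz}
\norm{uv}_\rho\leq 2^m\norm{u}_\rho\norm{v}_\rho.
\end{equation}
The ring structure on jets is $(P,Q)\mapsto J^m(PQ)$, and ideals are understood to be vector subspaces. All products written below are pointwise products of functions.

\subsection{Basic definitions}
Apart from weak implication, the following notions are those of \cite[Definitions 2.6, 2.10 and 2.12]{FS1}.

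\begin{definition}[allowed directions]\label{def_allowed}
Let $I\lhd\mathcal{P}_0^m(\R^n)$. A direction $\omega\in S^{n-1}$ is \textit{forbidden} for $I$ if there are $Q_1,\dots,Q_L\in I$ and $c,\delta,r>0$ with
$$\sum_{l=1}^L\abs{Q_l(\vec x)}>c\abs{\vec x}^m\quad\text{whenever }0<\abs{\vec x}<r\text{ and }\Big|\frac{\vec x}{\abs{\vec x}}-\omega\Big|<\delta.$$
The remaining directions are \textit{allowed}, and they form the set $\Allow(I)$.
\end{definition}

\begin{definition}[implied and weakly implied jets]\label{def_implied}
Let $I\lhd\mathcal{P}_0^m(\R^n)$, let $Q_1,\dots,Q_L\in I$, and let $\epsilon,A>0$. A jet $p\in\mathcal{P}_0^m(\R^n)$ is \textit{$\epsilon$-decomposable with data $(A;Q_1,\dots,Q_L)$} if there are $\delta,r>0$ such that each $\rho\in(0,r]$ admits functions $F,S_1,\dots,S_L\in C^m(\Ann_4(\rho))$ with
\begin{gather}
\label{eq_bounds}
\abs{\partial^\alpha F}\leq\epsilon\rho^{m-\abs{\alpha}}\ \text{ and }\ \abs{\partial^\alpha S_l}\leq A\rho^{-\abs{\alpha}}\ \text{ on }\Ann_4(\rho)\qquad(\abs{\alpha}\leq m,\ 1\leq l\leq L);\\
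\label{eq_identity}
p=F+\sum_{l=1}^L S_lQ_l\ \text{ at every }\vec x\in\Ann_2(\rho)\text{ with }\dist\Big(\frac{\vec x}{\abs{\vec x}},\Allow(I)\Big)<\delta.
\end{gather}
\begin{itemize}
\item $I$ \textit{implies} $p$ if $p$ is $\epsilon$-decomposable for every $\epsilon>0$, with data independent of $\epsilon$.
\item $I$ \textit{weakly implies} $p$ if $p$ is $\epsilon$-decomposable for every $\epsilon>0$, with data that may depend on $\epsilon$.
\end{itemize}
\end{definition}

\begin{definition}[closed ideals]
An ideal is \textit{closed} if it coincides with the set of jets that it implies.
\end{definition}

An ideal implies each of its elements $p$: take $L=A=1$, $Q_1=p$, $S_1=1$ and $F=0$. So it is closed as soon as it contains every jet that it implies.

\subsection{Two lemmas}
Let $\vec 0\in E\subset\R^n$. The functions vanishing on $E$ form an ideal of $C^m(\R^n)$, so their jets form an ideal $I^m(E)\lhd\mathcal{P}_0^m(\R^n)$. If $Q=J^m(f)$ with $f|_E=0$, then $h:=Q-f$ has zero jet, and Taylor's theorem gives $\partial^\alpha h(\vec x)=o(\abs{\vec x}^{m-\abs{\alpha}})$ for $\abs{\alpha}\leq m$. Thus
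\begin{equation}\label{eq_flat}
\text{each }Q\in I^m(E)\text{ agrees on }E\text{ with some }h\in C^m(\R^n)\text{ with }\lim_{\rho\to0}\rho^{-m}\norm{h}_\rho=0.
\end{equation}

\begin{lemma}\label{lem_directions}
Let $\delta>0$. Then $\dist\big(\vec x/\abs{\vec x},\Allow(I^m(E))\big)<\delta$ for all $\vec x\in E\setminus\{\vec 0\}$ close enough to the origin.
\end{lemma}

\begin{proof}
If not, the compactness of $S^{n-1}$ gives points $\vec x_j\to\vec 0$ in $E\setminus\{\vec 0\}$ whose directions converge to a forbidden direction. By Definition \ref{def_allowed} there are $Q_1,\dots,Q_L\in I^m(E)$ and $c>0$ with $\sum_l\abs{Q_l(\vec x_j)}>c\abs{\vec x_j}^m$ for large $j$. But $Q_l(\vec x_j)=o(\abs{\vec x_j}^m)$ by \eqref{eq_flat}.
\end{proof}

For $p\in\mathcal{P}_0^m(\R^n)$ and $\rho>0$ define
$$d_\rho(p):=\rho^{-m}\inf\big\{\norm{G}_\rho: G\in C^m(\Ann_2(\rho)),\ G=p\text{ on }E\cap\Ann_2(\rho)\big\}.$$

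\begin{lemma}\label{lem_criterion}
If $d_\rho(p)\to0$ as $\rho\to0$, then $p\in I^m(E)$.
\end{lemma}

\begin{proof}
Put $\rho_k:=2^{-k}$ for $k\geq0$. Choose $G_k\in C^m(\Ann_2(\rho_k))$, equal to $p$ on $E\cap\Ann_2(\rho_k)$, with $\rho_k^{-m}\norm{G_k}_{\rho_k}\leq d_{\rho_k}(p)+\rho_k$. Fix a smooth function $\chi$, compactly supported in $\{\abs{\vec x}<2\}$ and equal to $1$ on $\{\abs{\vec x}\leq3/2\}$, and set
$$\theta_k(\vec x):=\chi(2^k\vec x)-\chi(2^{k+1}\vec x).$$
Then $\theta_k$ is compactly supported in $\Ann_2(\rho_k)$, we have $\norm{\theta_k}_{\rho_k}=\norm{\theta_0}_1$, and $\sum_{k\geq0}\theta_k=\chi$ away from the origin. The function $g_k:=\theta_kG_k$, extended by zero, lies in $C^m(\R^n)$ and equals $\theta_kp$ on $E$. By \eqref{eq_leibniz}, and since $\rho_k\leq1$,
$$\max_{\abs{\alpha}\leq m}\ \sup_{\R^n}\abs{\partial^\alpha g_k}\leq 2^m\norm{\theta_0}_1\,\rho_k^{-m}\norm{G_k}_{\rho_k}\longrightarrow0\quad\text{as }k\to\infty.$$
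No point lies in more than two of the annuli $\Ann_2(\rho_k)$, so $\sum_k\partial^\alpha g_k$ converges uniformly on $\R^n$ for each $\abs{\alpha}\leq m$. Hence $g:=\sum_kg_k$ lies in $C^m(\R^n)$ and may be differentiated term by term. Each $g_k$ vanishes near the origin, so $J^m(g)=0$. Finally, $g=\chi p$ on $E$ (at the origin both sides are zero). Thus $\chi p-g$ vanishes on $E$ and has jet $p$.
\end{proof}

\subsection{Ideals of the form $I^m(E)$ are closed}

\begin{theorem}\label{thm_main}
Let $m,n\geq1$ and $\vec 0\in E\subset\R^n$. Then $I^m(E)$ contains every jet that it weakly implies. In particular, $I^m(E)$ is a closed ideal.
\end{theorem}

\begin{proof}
Suppose that $I^m(E)$ weakly implies $p$, and fix $\epsilon>0$. Take $A,Q_1,\dots,Q_L,\delta,r$ from Definition \ref{def_implied}, and let $h_l$ correspond to $Q_l$ as in \eqref{eq_flat}. None of these depends on $\rho$. For all small $\rho$, Lemma \ref{lem_directions} shows that the identity \eqref{eq_identity} holds on the whole of $E\cap\Ann_2(\rho)$, and so $p=F+\sum_lS_lh_l$ on that set. By \eqref{eq_leibniz} and \eqref{eq_bounds},
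$$d_\rho(p)\leq\rho^{-m}\Big\lVert F+\sum_{l=1}^LS_lh_l\Big\rVert_\rho\leq\epsilon+2^mA\sum_{l=1}^L\rho^{-m}\norm{h_l}_\rho.$$
Therefore $\limsup_{\rho\to0}d_\rho(p)\leq\epsilon$. Since $\epsilon$ was arbitrary, Lemma \ref{lem_criterion} gives $p\in I^m(E)$.
\end{proof}

\section{A closed ideal that does not arise from a set}\label{sec_example}

The proof of the theorem is complete. We now show that its first assertion is strictly stronger than its second. Let $m=n=3$, write $\vec x=(x,y,z)$, and set
$$Q_1:=x(y^2-xz),\qquad Q_2:=x^3,\qquad I:=\operatorname{span}_\R\{Q_1,Q_2\},\qquad\Omega:=S^2\cap\{x=0\}.$$
As $Q_1$ and $Q_2$ are homogeneous cubics, $I$ is an ideal in $\mathcal{P}_0^3(\R^3)$. A direction outside $\Omega$ is forbidden for every ideal that contains $x^3$. All elements of $I$ vanish on the plane $\{x=0\}$, so $\Allow(I)=\Omega$.

We will use the following rescaling twice. Suppose that $p$ is a homogeneous cubic. Then $F,S_1,S_2$ satisfy \eqref{eq_bounds} and \eqref{eq_identity} at scale $\rho$ if and only if $\rho^{-3}F(\rho\,\cdot)$, $S_1(\rho\,\cdot)$, $S_2(\rho\,\cdot)$ satisfy them at scale $1$, with the same $\epsilon$, $A$ and $\delta$.

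\subsection{The implied jets}

\begin{proposition}\label{prop_closed}
The ideal $I$ is closed.
\end{proposition}

\begin{proof}
Suppose that $I$ implies $p$. After expressing the jets in the data through $Q_1,Q_2$ and enlarging $A$, we may assume that the data are $(A;Q_1,Q_2)$ for every $\epsilon$.

Taking $\epsilon=1$ and $\rho=\abs{\vec x}$ in Definition \ref{def_implied}, we get $p(\rho\omega)=O(\rho^3)$ as $\rho\to0$, for all $\omega$ in a nonempty open subset of $S^2$. The homogeneous parts of $p$ of degrees $1$ and $2$ vanish on that subset, hence identically. So
$$p=a_0+a_1x+a_2x^2+a_3x^3,$$
where $a_j=a_j(y,z)$ is a homogeneous polynomial of degree $3-j$.

By rescaling, for each $\epsilon>0$ we have $p=F+S_1Q_1+S_2Q_2$ on a neighborhood of $\Omega$ in $\R^3$, with $\norm{F}_1\leq\epsilon$ and $\norm{S_l}_1\leq A$. Fix $\omega=(0,y,z)\in\Omega$, and put $s:=S_1(\omega)$ and $t:=\partial_xS_1(\omega)$. Comparing the Taylor coefficients of $1$, $x$ and $x^2$ at $\omega$ gives
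$$\abs{a_0}\leq\epsilon,\qquad\abs{a_1-sy^2}\leq\epsilon,\qquad\abs{a_2+sz-ty^2}\leq\epsilon.$$
As $\epsilon\to0$, the pair $(s,t)$ stays in the fixed compact set $[-A,A]^2$. Passing to a limit, we find for each $(y,z)$ on the unit circle numbers $s,t\in[-A,A]$ with
$$a_0=0,\qquad a_1=sy^2,\qquad a_2+sz=ty^2.$$
Thus $a_0\equiv0$. The quadratic form $a_1$ satisfies $\abs{a_1}\leq Ay^2$, so $a_1=cy^2$ for a constant $c$, and $s=c$ whenever $y\neq0$. Write the linear form $a_2+cz$ as $\beta y+\gamma z$. Then $\abs{\beta y+\gamma z}\leq Ay^2$ at all points of the unit circle with $y\neq0$. Letting $y\to0$ gives first $\gamma=0$ and then $\beta=0$. Hence $p=cQ_1+a_3Q_2\in I$.
\end{proof}

\subsection{A weakly implied jet}

\begin{proposition}\label{prop_forced}
Let $\vec 0\in E\subset\R^3$. If $Q_1,Q_2\in I^3(E)$, then $x^2y\in I^3(E)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm_main} it suffices to show that $I^3(E)$ weakly implies $x^2y$, and by rescaling we need only treat $\rho=1$. We combine the two identities
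\begin{equation}\label{eq_two}
x^2y=\frac{xy^3}{z}-\frac{y}{z}\,Q_1\quad(z\neq0),\qquad\qquad x^2y=\frac{x}{y}\,Q_1+\frac{z}{y}\,Q_2\quad(y\neq0).
\end{equation}
Fix $\varphi\in C^\infty(\R)$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $0<\eta\leq1/16$ put
$$u:=\varphi(x/\eta)\varphi(y/\eta),\qquad v:=1-\varphi(y/\eta).$$
Within $\Ann_4(1)$ we have $\abs{z}>1/8$ on the support of $u$, and $\abs{y}\geq\eta$ on the support of $v$. So the functions
$$F:=u\,\frac{xy^3}{z},\qquad S_1:=v\,\frac{x}{y}-u\,\frac{y}{z},\qquad S_2:=v\,\frac{z}{y},$$
in which each term is taken to be zero off the support of its cutoff, are smooth on $\Ann_4(1)$. The derivatives of $S_1$ and $S_2$ of order at most $3$ are bounded there by a constant $A(\eta)$. Moreover,
$$F=\frac{\eta^4}{z}\,\Phi\Big(\frac{x}{\eta},\frac{y}{\eta}\Big),\qquad\text{where }\Phi(s,t):=st^3\varphi(s)\varphi(t).$$
Hence $\abs{\partial^\alpha F}\leq C\eta$ on $\Ann_4(1)$ for $\abs{\alpha}\leq3$, with $C$ independent of $\eta$.

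Given $\epsilon>0$, choose $\eta$ with $C\eta\leq\epsilon$. Then \eqref{eq_bounds} holds with $A=A(\eta)$. By \eqref{eq_two},
$$F+S_1Q_1+S_2Q_2=(u+v)\,x^2y,$$
and $u+v=1$ where $\abs{x}\leq\eta$. Take $\delta:=\eta/2$. Since $\Allow(I^3(E))\subset\Omega$, every point considered in \eqref{eq_identity} satisfies $\abs{x}<\delta\abs{\vec x}<\eta$. So \eqref{eq_identity} holds as well.
\end{proof}

\begin{corollary}
The ideal $I=\operatorname{span}_\R\{x(y^2-xz),\,x^3\}\lhd\mathcal{P}_0^3(\R^3)$ is closed, but there is no set $\vec 0\in E\subset\R^3$ with $I=I^3(E)$.
\end{corollary}

\begin{proof}
Combine Propositions \ref{prop_closed} and \ref{prop_forced} with the fact that $x^2y\notin I$.
\end{proof}

This suggests the following revision of \cite[Question 2.19]{FS1}, which we leave open.

\begin{question}[weak implication suffices]
Suppose that an ideal $I\lhd\mathcal{P}_0^m(\R^n)$ contains every jet that it weakly implies. Must $I$ be of the form $I^m(E)$?
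\end{question}

\end{document}
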